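\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\OO}{\mathbf{0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the low entropy Schoenflies theorem in $\Real^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernstein and Wang that a closed connected hypersurface in $\Real^4$ whose entropy does not exceed that of $\Sph^2\times\Real$ is smoothly isotopic to the round sphere. No flow is continued past its first singular time.
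\end{abstract}

\maketitle

\section{Introduction}\label{IntroSec}

Let $\Sigma\subset\Real^{n+1}$ be a \emph{hypersurface}, by which we always mean a smooth, properly embedded submanifold of codimension one. Its \emph{Gaussian surface area} and its \emph{entropy}, the latter introduced by Colding--Minicozzi \cite{CM}, are
\begin{equation}
F[\Sigma]=(4\pi)^{-\frac n2}\int_\Sigma e^{-\frac{|\xX|^2}{4}}\,d\cH^n
\quad\mbox{and}\quad
\lambda[\Sigma]=\sup_{\yY\in\Real^{n+1},\,\rho>0}F[\rho\Sigma+\yY].
\end{equation}
The purpose of this note is to give a short proof of the following result.

\begin{thm}[Bernstein--Wang \cite{BW}]\label{MainThm}
Every closed connected hypersurface in $\Real^4$ of entropy at most $\lambda[\Sph^2\times\Real]$ is smoothly isotopic to $\Sph^3$.
\end{thm}

This is a low entropy case of the smooth Schoenflies problem. It sharpens \cite{BWGT}, where only the diffeomorphism type was determined. Hyperplanes have entropy one, and Stone \cite{Stone} computed that the numbers $\lambda_k=\lambda[\Sph^k]=\lambda[\Sph^k\times\Real^l]$ are strictly decreasing, with $\lambda_2=4/e<3/2$.

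Bernstein and Wang also prove a conditional version in every dimension, and we recover it as well. To state it, recall that a hypersurface is a \emph{self-shrinker} if
\begin{equation}\label{ShrinkerEqn}
H=\tfrac12\,\xX\cdot\nN,
\end{equation}
where $\nN$ is a unit normal and $H=\mathrm{div}\,\nN$. A \emph{regular minimal cone} is a cone that is a minimal hypersurface away from its vertex. Given $n\geq3$ and $\Lambda>1$, the hypotheses of \cite{BW} are:
\begin{gather}
\mbox{for $3\leq k\leq n$, regular minimal cones in $\Real^{k+1}$ of entropy $<\Lambda$ are flat;}\tag{$\star_{n,\Lambda}$}\label{Assump1}\\
\mbox{self-shrinkers in $\Real^{n}$ of entropy $<\Lambda$ are flat.}\tag{$\star\star_{n,\Lambda}$}\label{Assump2}
\end{gather}

\begin{thm}[Bernstein--Wang \cite{BW}]\label{CondThm}
Let $n\geq3$ and $\Lambda\in(\lambda_n,\lambda_{n-1}]$ satisfy \eqref{Assump1} and \eqref{Assump2}. Then every closed connected hypersurface $\Sigma\subset\Real^{n+1}$ with $\lambda[\Sigma]\leq\Lambda$ is smoothly isotopic to $\Sph^n$.
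\end{thm}

\begin{rem}\label{DimThreeRem}
As in \cite{BW}, Theorem \ref{MainThm} is the case $n=3$, $\Lambda=\lambda_2$. A closed embedded minimal surface in $\Sph^3$ other than an equator has area at least $2\pi^2$, by Almgren \cite{Almgren} and Marques--Neves \cite[Theorem B]{MN}. The cone over it therefore has entropy at least $\pi/2>\lambda_2$, which gives ($\star_{3,\lambda_2}$). By \cite[Corollary 1.2]{BWDuke}, which relies on \cite{Brendle}, the self-shrinkers in $\Real^3$ of entropy at most $\lambda_1$ are the planes, the round sphere and the round cylinders. This gives ($\star\star_{3,\lambda_2}$).
\end{rem}

The earlier proofs all use weak mean curvature flows that pass through singularities. In \cite{BW}, the isotopy class is followed across each singular time by means of a theory of self-expanders and an iterated blowup. Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS1} instead perturb the initial hypersurface, using a classification of ancient one-sided flows. In \cite{CCMS2} they replace this classification by a density drop argument, and theirs is the simplest previous proof that we know. They consider Brakke flows starting from the leaves of a foliation, show that the largest density of a non-generic singularity falls by a uniform amount when the leaf is changed slightly, and iterate. Their methods also reach larger entropies and dimensions; see \cite{CCMS2, CMS}.

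Our proof runs as follows. Flow each hypersurface parallel to $\Sigma$ up to its first singular time. Record one singular point, together with the Gaussian density ratio at that point \emph{as a function of the scale}. This gives uncountably many points of the separable space $\Real^{n+2}\times C^0([0,1])$, so one of them is a limit of the others. Now blow up at the distance between the corresponding singular points. The density ratios converge uniformly, so in the limit we obtain two self-similar flows that have different centers and do not cross. Under \eqref{Assump2}, this is possible only for round spheres.

The last step, Proposition \ref{RigidityProp}, is due to Chodosh--Choi--Mantoulidis--Schulze \cite[Section 2]{CCMS2}, and we include its short proof. The use of a foliation and the choice of blowup scale are theirs as well. The closest precedent for our counting argument is \cite{CCMS3}, where the density drop is used to show that the first non-generic singular points of a family of flows in $\Real^3$ are isolated once they are sorted by density. Compare also the countability of the lowest stratum in \cite{WhiteStrat}.

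What we add is the selection of a limit point in $\Real^{n+2}\times C^0([0,1])$. A weak continuation is needed in \cite{CCMS2} because the singular points of nearby flows may accumulate later than the first singular time of the given flow. Here the limit is chosen to be one of the recorded points. As a result we need no existence theory or avoidance principle for weak flows, no stability theorem for singularities, no density drop and no iteration. Brakke flows appear only in the standard compactness theorem for blowups of smooth flows.

The proof is complete at the end of Section \ref{ProofSec}. Appendix \ref{AppSec}, which is not needed for it, shows how to obtain Theorem \ref{MainThm} without \cite{BWDuke} and \cite{Brendle}.

\section{Preliminaries}\label{PrelimSec}

Here we set our conventions and state the standard results that will be quoted.

\subsection{Basic notions}

Convergence of hypersurfaces means convergence in $C^\infty_{loc}$ with multiplicity one. The functionals $F$ and $\lambda$ extend to Radon measures. An entropy bound gives a uniform bound on area ratios. Hence, along weakly convergent sequences of bounded entropy, $F$ is continuous and $\lambda$ is lower semicontinuous. Taking the product with a line does not change the entropy.

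The complement of a connected hypersurface $M$ has two components. We say that a set \emph{lies on one side of $M$} if it is contained in the closure of one of them.

\begin{lem}\label{SideLem}
Let $M_i\to M$ and $N_i\to N$ be connected hypersurfaces with connected limits. If $M_i\cap N_i=\emptyset$ for all $i$, then $N$ lies on one side of $M$.
\end{lem}

\begin{proof}
Otherwise, two points of $N\setminus M$ are joined by an arc that meets $M$ exactly once, transversally. For large $i$ the arc meets $M_i$ in the same way, so fixed small balls about its endpoints lie in different components of $\Real^{n+1}\setminus M_i$. Both balls meet $N_i$, which is connected and disjoint from $M_i$. This is a contradiction.
\end{proof}

\subsection{Classical mean curvature flow}

For a closed hypersurface $\Sigma$, let $\set{\Sigma_t}_{t\in[0,T)}$ be the maximal smooth mean curvature flow with $\Sigma_0=\Sigma$. The time $T$ is finite, and the flow is an isotopy.

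\begin{prop}\label{FlowProp}
The following hold.
\begin{enumerate}
\item The distance between the flows of two disjoint closed hypersurfaces is non-decreasing while both exist \cite[Section 2.2]{Mantegazza}.
\item For any $(\xX_0,t_0)$, the quantity $F[(t_0-t)^{-1/2}(\Sigma_t-\xX_0)]$ is non-increasing for $t<t_0$. If it is constant on an interval, then $(t_0-t)^{-1/2}(\Sigma_t-\xX_0)$ is a self-shrinker there \cite{Huisken}. In particular, $\lambda[\Sigma_t]$ is non-increasing.
\item There is a point $\xX_0$ with $\lim_{t\to T}F[(T-t)^{-1/2}(\Sigma_t-\xX_0)]>1$.
\end{enumerate}
\end{prop}

Item (3) holds because otherwise White's local regularity theorem \cite{WhiteReg} would bound the curvature up to time $T$. Next are the usual three steps in the construction of a tangent flow. We write $\rho\mu$ for the $n$-dimensional dilation of a measure $\mu$ by $\rho$.

\begin{prop}\label{CompactnessProp}
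Let $\set{M^i_t}_{t\in[-a_i,0)}$, with $a_i\to\infty$, be smooth flows of closed hypersurfaces with uniformly bounded entropy.
\begin{enumerate}
\item Along a subsequence, $\cH^n\lfloor M^i_t\to\mu_t$ for all $t<0$, where $\set{\mu_t}_{t<0}$ is an integral Brakke flow \cite[7.1]{IlmanenElliptic}.
\item If $F[(-t)^{-1/2}\mu_t]$ is independent of $t$, then $\mu_t=\sqrt{-t}\,\mu_{-1}$, and $\mu_{-1}$ is an integral varifold that is stationary for $F$; see \cite[Section 8]{WhiteStrat} or the proof of \cite[Lemma 8]{IlmanenSing}.
\item If the limit is a smooth flow of multiplicity one, then the convergence is smooth on compact subsets of $\Real^{n+1}\times(-\infty,0)$ \cite{WhiteReg}.
\end{enumerate}
\end{prop}

\subsection{Self-shrinkers}

Self-shrinkers are the minimal hypersurfaces of a conformally Euclidean metric, so they obey the strong maximum principle. On a self-shrinker, the operator $\cL=\Delta-\frac12\xX\cdot\nabla$ is symmetric with respect to $d\gamma=e^{-|\xX|^2/4}d\cH^n$.

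\begin{prop}\label{ShrinkerProp}
Let $\Gamma,\Gamma'\subset\Real^{n+1}$ be non-empty self-shrinkers of finite entropy.
\begin{enumerate}
\item $\Gamma\cap\Gamma'\neq\emptyset$. In particular, $\Gamma$ is connected. This is the Frankel property; see \cite[Corollary D.4]{CCMS1}.
\item On $\Gamma$ one has $\cL|\xX|^2=2n-|\xX|^2$ and $\cL(\yY\cdot\nN)=-|A|^2\,\yY\cdot\nN$ for each constant vector $\yY$ \cite[Lemma 3.20 and Theorem 5.2]{CM}.
\item If $H$ does not change sign, then $\Gamma$ is a rotation of $\sqrt{2k}\,\Sph^k\times\Real^{n-k}$ for some $1\leq k\leq n$, or a hyperplane \cite[Theorem 0.17]{CM}; cf.\ \cite{Huisken}.
\item If $\Gamma$ is closed and not round, then there are arbitrarily $C^2$-small normal graphs over $\Gamma$ of strictly smaller entropy \cite[Theorem 0.12]{CM}.
\end{enumerate}
\end{prop}

\section{Blowups with moving centers}\label{BlowupSec}

In this section we show that blowups about a sequence of singular points are self-similar, provided that the density ratios converge uniformly.

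For each closed hypersurface $\Sigma$, let $T_\Sigma$ be its first singular time, and choose a point $\xX_\Sigma$ as in Proposition \ref{FlowProp}(3). Set $X_\Sigma=(\xX_\Sigma,T_\Sigma)$ and
$$
\Theta_\Sigma(\sigma)=F\big[(\sigma T_\Sigma)^{-1/2}(\Sigma_{(1-\sigma)T_\Sigma}-\xX_\Sigma)\big],\qquad 0<\sigma\leq1.
$$
This function is continuous and monotone, so it extends continuously to $[0,1]$, with $\Theta_\Sigma(0)>1$. Thus
$$
P(\Sigma)=(X_\Sigma,\Theta_\Sigma)\in\Real^{n+2}\times C^0([0,1]),
$$
where $C^0([0,1])$ carries the supremum norm. For $r>0$, define the rescaled flow
$$
\Sigma[r]_t=r^{-1}(\Sigma_{T_\Sigma+r^2t}-\xX_\Sigma),\qquad -r^{-2}T_\Sigma\leq t<0.
$$

\begin{prop}\label{BlowupProp}
Let $n\geq3$ and $\Lambda\leq3/2$ satisfy \eqref{Assump1}. Suppose $\Sigma$ and $\Sigma^i$ are closed hypersurfaces with $\sup_i\lambda[\Sigma^i]<\Lambda$ and $P(\Sigma^i)\to P(\Sigma)$, and let $r_i\to0$. Then a subsequence of the flows $\Sigma^i[r_i]$ converges, smoothly on compact subsets of $\Real^{n+1}\times(-\infty,0)$, to $\set{\sqrt{-t}\,\Gamma}_{t<0}$, where $\Gamma$ is a non-flat self-shrinker with $\lambda[\Gamma]<\Lambda$.
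\end{prop}

\begin{proof}
We have $T_{\Sigma^i}\to T_\Sigma>0$, and $\Theta_{\Sigma^i}\to\Theta_\Sigma$ uniformly. Hence, for every $t<0$,
$$
F\big[(-t)^{-1/2}\Sigma^i[r_i]_t\big]=\Theta_{\Sigma^i}\big(-r_i^2t/T_{\Sigma^i}\big)\to\Theta_\Sigma(0).
$$
By Proposition \ref{CompactnessProp}, a subsequence converges weakly to $\set{\sqrt{-t}\,\mu}_{t<0}$. Here $\mu$ is an $F$-stationary integral varifold with $F[\mu]=\Theta_\Sigma(0)>1$ and $\lambda[\mu]<\Lambda$.

The regularity of $\mu$ follows from the usual dimension reduction, as in \cite[Section 3]{BWGT}. Suppose $\mu$ is not a smooth hypersurface of multiplicity one. By Allard's theorem and Federer's argument (see \cite{Simon}), some iterated tangent cone of $\mu$ has the form $C\times\Real^{n-k}$ and is not a hyperplane of multiplicity one, where $C\subset\Real^{k+1}$ is a stationary integral cone that is smooth and of multiplicity one away from the origin. Its entropy is less than $\Lambda\leq3/2$. If $k\leq1$, then $C\times\Real^{n-k}$ consists of at least three half-hyperplanes, counted with multiplicity, and so has entropy at least $3/2$. If $k=2$, the link of $C$ is a disjoint union of great circles, so $C$ is a plane. If $k\geq3$, then $C$ is flat by \eqref{Assump1}. Each case is a contradiction.

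Thus $\mu=\cH^n\lfloor\Gamma$ for a self-shrinker $\Gamma$, which is non-flat because $F[\Gamma]>1$. The convergence is smooth by Proposition \ref{CompactnessProp}(3).
\end{proof}

\section{Self-similar flows that do not cross}\label{RigiditySec}

The next result is \cite[Proposition 2.2]{CCMS2}, combined with the Frankel property as in that paper. We follow the proof given there, except that an integration by parts replaces the Bernstein theorem for self-shrinkers.

\begin{prop}\label{RigidityProp}
Let $\Gamma,\Gamma'\subset\Real^{n+1}$ be non-flat self-shrinkers of finite entropy, and let $(\yY,\tau)\in\Real^{n+1}\times\Real$. Suppose that $\yY+\sqrt{\tau-t}\,\Gamma'$ lies on one side of $\sqrt{-t}\,\Gamma$ for every $t<\min\set{0,\tau}$. Then:
\begin{enumerate}
\item $\Gamma+\Real\yY=\Gamma$;
\item if $\tau\neq0$, then $\Gamma$ is a rotation of $\sqrt{2k}\,\Sph^k\times\Real^{n-k}$ for some $1\leq k\leq n$.
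\end{enumerate}
\end{prop}

\begin{proof}
Take $t=-\epsilon^{-2}$ and dilate by $\epsilon$. We find a component $\Omega$ of $\Real^{n+1}\setminus\Gamma$ and a sequence $\epsilon_j\downarrow0$ with
\begin{equation}\label{NestedEqn}
\epsilon_j\yY+(1+\epsilon_j^2\tau)^{1/2}\,\Gamma'\subset\overline\Omega.
\end{equation}
In the limit, $\Gamma'\subset\overline\Omega$. By Proposition \ref{ShrinkerProp}(1), $\Gamma$ and $\Gamma'$ are connected and they meet. The strong maximum principle then gives $\Gamma'=\Gamma$.

Let $\nN$ point into $\Omega$. For $\xX\in\Gamma$, \eqref{NestedEqn} says that $\xX+\epsilon_j\yY+O(\epsilon_j^2)\in\overline\Omega$. Therefore the bounded function $u=\yY\cdot\nN$ is non-negative. Fix a smooth $\chi\geq0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let $\phi_R=\chi(|\xX|^2/R^2)$. By Proposition \ref{ShrinkerProp}(2), $\cL\phi_R$ is bounded independently of $R\geq1$, and it vanishes where $|\xX|<R$. Hence
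$$
\int_\Gamma|A|^2u\,\phi_R\,d\gamma=-\int_\Gamma\phi_R\,\cL u\,d\gamma=-\int_\Gamma u\,\cL\phi_R\,d\gamma\to0\quad\mbox{as }R\to\infty,
$$
and so $|A|^2u\equiv0$. As $\Gamma$ is not flat, $u$ vanishes somewhere. Since $u\geq0$ and $\cL u=0$, the strong maximum principle gives $u\equiv0$. Thus $\yY$ is everywhere tangent to $\Gamma$, which proves (1).

It follows that $\Omega$ is also invariant under translation along $\yY$, so \eqref{NestedEqn} becomes $(1+\epsilon_j^2\tau)^{1/2}\,\Gamma\subset\overline\Omega$. Expanding in $\epsilon_j^2$ gives $\tau\,\xX\cdot\nN\geq0$ on $\Gamma$. If $\tau\neq0$, then $H$ does not change sign by \eqref{ShrinkerEqn}, and (2) follows from Proposition \ref{ShrinkerProp}(3).
\end{proof}

\section{Concluding the proof}\label{ProofSec}

We first show that any uncountable disjoint family of low entropy contains a standard sphere. Theorem \ref{CondThm}, and with it Theorem \ref{MainThm}, then follows by considering parallel hypersurfaces.

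\begin{thm}\label{FamilyThm}
Let $n\geq3$ and $\Lambda\in(\lambda_n,\lambda_{n-1}]$ satisfy \eqref{Assump1} and \eqref{Assump2}. Let $\mathcal{F}$ be an uncountable family of pairwise disjoint, closed, connected hypersurfaces in $\Real^{n+1}$ with $\sup_{\Sigma\in\mathcal{F}}\lambda[\Sigma]<\Lambda$. Then some member of $\mathcal{F}$ is smoothly isotopic to $\Sph^n$.
\end{thm}

\begin{proof}
For each $\Sigma\in\mathcal{F}$ we have $\mathrm{dist}(\xX_\Sigma,\Sigma_t)\to0$ as $t\to T_\Sigma$, because $\Theta_\Sigma(0)>0$ and the area of $\Sigma_t$ is bounded. By Proposition \ref{FlowProp}(1), the points $X_\Sigma$, $\Sigma\in\mathcal{F}$, are therefore distinct. Thus $P(\mathcal{F})$ is an uncountable subset of the separable metric space $\Real^{n+2}\times C^0([0,1])$, and so it has a point that is not isolated. That is, there are $\Sigma,\Sigma^i\in\mathcal{F}$ with $\Sigma^i\neq\Sigma$ and $P(\Sigma^i)\to P(\Sigma)$. Let
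$$
r_i=\big(|\xX_{\Sigma^i}-\xX_\Sigma|^2+|T_{\Sigma^i}-T_\Sigma|\big)^{1/2},\qquad
(\yY_i,\tau_i)=\Big(\frac{\xX_{\Sigma^i}-\xX_\Sigma}{r_i},\frac{T_{\Sigma^i}-T_\Sigma}{r_i^2}\Big).
$$
Then $0<r_i\to0$ and, along a subsequence, $(\yY_i,\tau_i)\to(\yY,\tau)$ with $|\yY|^2+|\tau|=1$.

Apply Proposition \ref{BlowupProp} to the constant sequence $\Sigma$ and to the sequence $\Sigma^i$. Along a further subsequence,
$$
\Sigma[r_i]_t\to\sqrt{-t}\,\Gamma\quad\mbox{and}\quad\Sigma^i[r_i]_t\to\sqrt{-t}\,\Gamma',
$$
where $\Gamma$ and $\Gamma'$ are non-flat self-shrinkers of entropy less than $\Lambda$. The flows of $\Sigma$ and $\Sigma^i$ are disjoint. After rescaling, this says that
\begin{equation}\label{DisjointEqn}
\Sigma[r_i]_t\cap\big(\yY_i+\Sigma^i[r_i]_{t-\tau_i}\big)=\emptyset
\end{equation}
whenever both are defined. By Lemma \ref{SideLem}, $\yY+\sqrt{\tau-t}\,\Gamma'$ lies on one side of $\sqrt{-t}\,\Gamma$ for every $t<\min\set{0,\tau}$. Hence Proposition \ref{RigidityProp} applies.

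By \eqref{Assump2}, $\Gamma$ does not split off a line. So $\yY=\OO$, whence $\tau\neq0$ and $\Gamma=\sqrt{2n}\,\Sph^n$. For large $i$, some component of $\Sigma[r_i]_{-1}$ is thus a small normal graph over this sphere. Since $\Sigma[r_i]_{-1}$ is connected, it equals that graph, and so it is isotopic to $\Sph^n$. It is also a translated and dilated time slice of the smooth flow of $\Sigma$. Therefore $\Sigma$ is isotopic to $\Sph^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CondThm}]
We begin with the standard reduction to the case $\lambda[\Sigma]<\Lambda$; cf.\ \cite{BW,CCMS2}. Fix $t\in(0,T_\Sigma)$. If $\lambda[\Sigma_t]<\Lambda$, replace $\Sigma$ by $\Sigma_t$. Otherwise $\lambda[\Sigma_t]=\Lambda>1$. The supremum defining the entropy of a closed hypersurface is attained when it exceeds one \cite[Lemma 7.7]{CM}, so
$$
F[(t_0-t)^{-1/2}(\Sigma_t-\xX_0)]=\Lambda
$$
for some $\xX_0$ and $t_0>t$. As $\lambda[\Sigma]\leq\Lambda$, Proposition \ref{FlowProp}(2) shows that $\Sigma$ is a self-shrinker up to translation and dilation. If it is round, we are done. If not, Proposition \ref{ShrinkerProp}(4) provides an isotopic hypersurface of smaller entropy.

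So assume $\lambda[\Sigma]<\Lambda$. For small $\delta>0$, the parallel hypersurfaces
$$
\Sigma^s=\set{\xX+s\,\nN(\xX)\colon\xX\in\Sigma},\qquad|s|<\delta,
$$
are pairwise disjoint and isotopic to $\Sigma$. If $\mathbf{V}$ is a smooth compactly supported extension of $\nN$, then $\Sigma^s$ is the image of $\Sigma$ under $\mathrm{id}+s\mathbf{V}$. This is a $K_s$-bi-Lipschitz diffeomorphism of $\Real^{n+1}$, with $K_s\to1$ as $s\to0$. A change of variables in the Gaussian integrals gives $\lambda[\Sigma^s]\leq K_s^{2n}\lambda[\Sigma]$. After shrinking $\delta$, we therefore have $\sup_s\lambda[\Sigma^s]<\Lambda$. By Theorem \ref{FamilyThm}, some $\Sigma^s$ is smoothly isotopic to $\Sph^n$, and hence so is $\Sigma$.
\end{proof}

\begin{rem}
The time slice found in the proof of Theorem \ref{FamilyThm} is strictly convex, so by \cite{HuiskenConvex} its flow disappears in a round point. Applying this to the subfamily of $\mathcal{F}$ whose flows do not, we see that all but countably many members of $\mathcal{F}$ flow smoothly to a round point.
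\end{rem}

\appendix

\section{Avoiding the classification of self-shrinkers in $\Real^3$}\label{AppSec}

We show here that Theorem \ref{MainThm} follows from ($\star_{3,\lambda_2}$) alone, if one counts with Lebesgue measure instead of cardinality. The scheme of playing a separation estimate against the dimension of the singular set of a family is that of \cite{FRS} and \cite{CMS}. We obtain the separation estimate simply by shifting one flow in time.

Let $n=3$ and $\Lambda=\lambda_2$. Let $\Sigma^s$, $|s|<\delta$, be as in the proof of Theorem \ref{CondThm}; their construction did not use \eqref{Assump2}. Suppose that they are not isotopic to $\Sph^3$. Write $P_s=P(\Sigma^s)$, and let $d(a,b)$ be the distance between $X_{\Sigma^a}$ and $X_{\Sigma^b}$ in the parabolic metric $(|\xX|^2+|t|)^{1/2}$. We make two observations.

First, let $\Gamma$ be a limit given by Proposition \ref{BlowupProp} for a sequence of the $\Sigma^s$. It is not a round sphere, by our assumption, and it is not a round cylinder, since $\lambda[\Gamma]<\lambda_2$. Nor is it the product of a curve with $\Real^2$. Indeed, along a self-shrinking curve with unit tangent $\mathbf{t}$ one has $H'=\frac12(\xX\cdot\mathbf{t})H$, so $H$ has a sign and Proposition \ref{ShrinkerProp}(3) applies. Hence the vectors $\yY$ with $\Gamma+\Real\yY=\Gamma$ all lie on one line $\ell_\Gamma$ through the origin.

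Second, for $\delta$ small we have $\mathrm{dist}(\Sigma^a,\Sigma^b)=|a-b|$, and the flows of the $\Sigma^s$ have uniformly bounded speed for a uniform time. So there is a $c>0$ such that, whenever $a\neq b$ and $0\leq h\leq c|a-b|$, the hypersurface $\Sigma^a_h$ is disjoint from $\Sigma^b$. By Proposition \ref{FlowProp}(1), for such $a,b,h$,
\begin{equation}\label{ShiftEqn}
\Sigma^a_{t}\cap\Sigma^b_{t-h}=\emptyset\quad\mbox{whenever both are defined.}
\end{equation}

For $\eta>0$ and a fixed $s$, let $E_\eta$ be the set of $a\in(-\delta,\delta)$ for which $P_a$ is within $\eta$ of $P_s$. Let $E_\eta(a,r)=\set{b\in E_\eta\colon d(a,b)\leq r}$.

\begin{lem}\label{CoverLem}
For each $s$ there is an $\eta>0$ such that, for all $a\in E_\eta$ and $0<r\leq\eta$:
\begin{enumerate}
\item $E_\eta(a,r)\subset[a-r^2,a+r^2]$;
\item $E_\eta(a,r)$ is covered by at most $11$ sets $E_\eta(b,r/4)$ with $b\in E_\eta$.
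\end{enumerate}
\end{lem}

\begin{proof}
Otherwise, (1) or (2) fails for some $\eta_i\to0$, $a_i\in E_{\eta_i}$ and $r_i\leq\eta_i$. By Proposition \ref{BlowupProp}, we may assume $\Sigma^{a_i}[r_i]_t\to\sqrt{-t}\,\Gamma$. Consider any $b_i\in E_{\eta_i}(a_i,r_i)$ with $b_i\neq a_i$, possibly along a subsequence. Let $(\yY_i,\tau_i)$ be the parabolic dilation of $X_{\Sigma^{b_i}}-X_{\Sigma^{a_i}}$ by $r_i^{-1}$, and let $(\yY,\tau)$ be any limit point of these. Propositions \ref{BlowupProp} and \ref{RigidityProp} apply to the flows of $\Sigma^{a_i}$ and $\Sigma^{b_i}$ exactly as in the proof of Theorem \ref{FamilyThm}. By the first observation, $\yY\in\ell_\Gamma$ and $\tau=0$.

Suppose $|a_i-b_i|>r_i^2$ along a subsequence. Taking $h=cr_i^2$ in \eqref{ShiftEqn}, we see that the analog of \eqref{DisjointEqn} also holds with $\tau_i+c$ in place of $\tau_i$. As $\tau_i+c\to c\neq0$, Proposition \ref{RigidityProp} makes $\Gamma$ a round sphere or cylinder, which is impossible. Thus (1) holds for large $i$.

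Moreover, for large $i$, all the rescaled points coming from $E_{\eta_i}(a_i,r_i)$ are within parabolic distance $1/40$ of the segment $\set{(\yY,0)\colon\yY\in\ell_\Gamma,\ |\yY|\leq1}$. Each of them is then within $1/8$ of one of $11$ equally spaced points on the segment. So they fall into at most $11$ sets of diameter at most $1/4$, and (2) holds for large $i$ as well. This is a contradiction.
\end{proof}

With $\eta$ as in the lemma, let $K$ be the supremum of $r^{-2}|E_\eta(a,r)|$ over $a\in E_\eta$ and $0<r\leq\eta$, where $|\cdot|$ is outer Lebesgue measure. Item (1) gives $K\leq2$ and item (2) gives $K\leq\frac{11}{16}K$. So $K=0$ and, in particular, $|E_\eta(s,\eta)|=0$. Thus each $P_s$ has a neighborhood whose preimage under $a\mapsto P_a$ is a null set. By separability, countably many of these neighborhoods cover all the $P_s$. Then $(-\delta,\delta)$ is a null set, which is absurd. Hence the $\Sigma^s$ are isotopic to $\Sph^3$.

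\end{document}
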